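# A short proof, and a necessary correction, of the estimation theorem for generalised LAVA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Shah state that the generalised LAVA estimator attains the Lasso rates in a nonlinear regression with latent confounders. We show that their statement is false as printed, already for Gaussian linear models. We then prove the corrected theorem with the same estimator, tuning parameters, restricted eigenvalue event and probability bound. Counterexamples show that none of the three corrections can be dropped. The proof is a single Lasso basic inequality, taken at an explicit point that cancels the noise in the ridge directions.

## 1. Setting and previous results

We observe $n$ independent copies $(X_i,Y_i)$ from the model
$$Y_i=f(\eta_i)+\varepsilon_i,\qquad \eta_i=X_i^\top\beta^0+U_i^\top\delta^0,\qquad X_i=\Gamma^\top U_i+Z_i,$$
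where $U_i\in\mathbb R^q$ and $Z_i\in\mathbb R^p$ are independent and unobserved. Let $X,U,Z$ be the matrices with these rows, so that $X=U\Gamma+Z$. Functions act on vectors coordinatewise. Put
$$S=\operatorname{supp}\beta^0,\qquad s=|S|,\qquad r=\lambda_{\min}(\Gamma\Gamma^\top),\qquad \lambda=\sqrt{(\log p)/n}.$$
For $x,y\in\mathbb R^n$, write
$$\langle x,y\rangle=\frac{x^\top y}{n},\qquad \|x\|_n^2=\langle x,x\rangle,\qquad \|x\|_\tau^2=\frac1n\sum_i x_i^2\,1\{|\eta_i|\le\tau\}.$$
For matrices, $\|\cdot\|$ is the operator norm.

With $F'=f$, the generalised LAVA estimator $(\hat\beta,\hat b)$ minimises the convex function
$$Q(\beta,b)=\frac1n\sum_i\Big\{F\big(X_i^\top(\beta+b)\big)-Y_iX_i^\top(\beta+b)\Big\}+\lambda_1\|\beta\|_1+\lambda_2\|b\|_2^2 .$$

The hypotheses of Wang and Shah [WS] are as follows. Call $\xi$ *sub-Gaussian* if $\mathbb E e^{t\xi}\le e^{\sigma^2t^2/2}$ for all $t$, with $\sigma$ a constant.

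* **(F)** The link $f$ is fixed, strictly increasing and $C^1$, and $L:=\sup f'<\infty$.
* **(A1)** We have $p\gtrsim n$, $1\le q\lesssim1$, $\log p=o(n^{1/7})$, $r\gtrsim\max\{p\lambda^{1/3},p^{5/6}\}$, $s\ge1$, and $s\log p\cdot\max\{n^{-1/2},\sqrt p/r\}=o(1)$.
* **(A2)** The variables $X_{ij}$ and $\eta_i$, and all projections of $Z_i$ and $U_i$ on unit vectors, are sub-Gaussian. So is $\varepsilon_i$, conditionally on $(X_i,U_i)$. Also $\operatorname{Cov}U_i=I$ and $\|\delta^0\|_2\lesssim1$.

Let $\mathcal C=\{\Delta:\|\Delta_{S^c}\|_1\le3\|\Delta_S\|_1\}$. Let $\Omega=\Omega(\tau,\kappa,c_p)$ be the event that
$$\kappa\|\Delta\|_2^2\le\|X(\Delta+h)\|_\tau^2+c_p\,r\lambda\|h\|_2^2\qquad\text{for all }\Delta\in\mathcal C,\ h\in\mathbb R^p. \tag{1}$$

**The printed statement** ([WS, Theorem 2]). Assume (F), (A1) and (A2). Given $m,\tau,\kappa,c_p$, there are constants $c_1,c_2,C>0$ such that, for $\lambda_1=c_1\lambda$ and $\lambda_2=c_2r\lambda$, with probability at least $\mathbb P(\Omega)-Cn^{-m}$,
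$$\|\hat\beta-\beta^0\|_1\lesssim s\lambda,\qquad \|\hat\beta-\beta^0\|_2\lesssim\sqrt s\,\lambda. \tag{2}$$

The only argument for this statement that I know is the one in [WS]. It uses sixteen lemmas, most of which analyse an implicitly defined ridge estimator through randomly weighted resolvents.

That argument relies on [WS, Lemma 11], which asserts that $\|(A+B)^{-1}x\|_2\le\|A^{-1}x\|_2$ whenever $A\succ0$ and $B\succeq0$. This is false. For $A=\operatorname{diag}(1,10)$, $B$ the all-ones matrix and $x=(0,1)^\top$, the left side is $\sqrt5/21$, which exceeds the right side $1/10$.

The argument also uses two properties that (F) does not imply. It uses $f'>0$ in the proof of its Lemma 8, and a Lipschitz bound on $f'$ in the proof of its Lemma 7.

**Related results.** LAVA is due to Chernozhukov, Hansen and Liao [CHL]. For the linear link, Ćevid, Bühlmann and Meinshausen [CBM] obtained the $\ell_1$ rate in (2) for spectrally transformed Lasso estimators when $r\gtrsim p$. Guo, Ćevid and Bühlmann [GCB] developed inference in the linear model under conditions that include $r\gg n\log p$. Ouyang, Tan and Xu [OTX] treat generalised linear models with $r\asymp p$, using estimated factors. None of these results implies the statement above.

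## 2. New results

Say that $f'$ is *$\alpha$-Hölder* if $|f'(x)-f'(y)|\lesssim|x-y|^\alpha$. A bounded Lipschitz function is $\frac12$-Hölder. In particular, the linear, logistic and probit links have positive, $\frac12$-Hölder derivatives. Define
$$\nu^2=\begin{cases}1/r&\text{if $f'$ is $\frac12$-Hölder},\\ 1/r+p^2/(r^2n)&\text{otherwise},\end{cases}\qquad\qquad \bar s=s+\nu^2/\lambda^2 .$$

**Theorem 1.** *Assume (F), (A1), (A2) and $f'>0$. Fix $m,\tau,\kappa,c_p$ and any $c_2>0$, and let $c_1$ be a sufficiently large constant. Take $\lambda_1=c_1\lambda$ and $\lambda_2=c_2r\lambda$. With probability at least $\mathbb P(\Omega)-Cn^{-m}$, the function $Q$ has a minimiser, and every minimiser satisfies*
$$\|\hat\beta-\beta^0\|_1\lesssim\bar s\lambda,\qquad\|\hat\beta-\beta^0\|_2\lesssim\bar s\lambda/\sqrt s .$$
*In particular, the printed conclusion (2) holds if $f'$ is $\frac12$-Hölder and*
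$$rs\log p\gtrsim n. \tag{3}$$

Under (A1), condition (3) is automatic if $p\gtrsim n^{7/6}$, or $r\gtrsim p/\log p$, or $s\gtrsim n^{1/6}$. Our conditions on $f'$ are weaker than those used implicitly in [WS].

The printed statement cannot be proved without corrections, as the next theorem shows.

**Theorem 2.** *In each case below there are models satisfying (F), (A1) and (A2), with $\mathbb P(\Omega)\to1$ for fixed $\tau,\kappa,c_p$, for which the printed statement fails.*

1. *The link is $f(t)=t$, all variables are Gaussian, and $(p,s,r)$ is **any** sequence allowed by (A1) with $rs\log p=o(n)$. An example is $p=n$, $s=1$, $r=n^{0.9}$. No estimator achieves (2).*
2. *Condition (3) holds and $f'$ is Lipschitz, but $f'(0)=0$. No estimator achieves (2).*
3. *Condition (3) holds, $\frac12\le f'\le\frac32$, and $f'$ is $\alpha$-Hölder for a prescribed $\alpha\in(0,\frac12)$. Generalised LAVA violates (2) for every choice of the constants $c_1,c_2$.*

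Thus (3) describes exactly the scalings at which (2) holds uniformly over the model class, and the Hölder exponent $\frac12$ cannot be lowered.

Section 3 is the whole proof of Theorem 1. Section 4 proves Theorem 2 and is needed only to justify the corrections.

We use two textbook inequalities [V, Chapter 2].

* **Sub-Gaussian tail bound.** For independent sub-Gaussian $\xi_i$ and fixed $c\ne0$, we have $\mathbb P(|\sum c_i\xi_i|>t\sigma\|c\|_2)\le2e^{-t^2/2}$.
* **Bernstein's inequality.** Let $T_i$ be i.i.d., with $|T_i|$ at most the absolute value of a product of two sub-Gaussian variables. Then $\mathbb P(|n^{-1}\sum T_i-\mathbb ET_1|>t)\le2e^{-cn\min(t,t^2)}$.

## 3. Proof of Theorem 1

We may assume that $n$ is large, by increasing $C$. Put $\zeta=p/(r\sqrt n)$. From (A1) we need only $p\gtrsim n$, $q\lesssim1$, $r\gtrsim pn^{-1/6}$, $s\ge1$ and $s\log p=o(\sqrt n)$. These give
$$\zeta\lesssim n^{-1/3},\qquad \bar s\lambda\sqrt{\log p}=\frac{s\log p}{\sqrt n}+\sqrt n\,\nu^2\to0. \tag{4}$$

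### Step 1. The comparison point

Let $A=\Gamma^\top(\Gamma\Gamma^\top)^{-1}$, so that $\|A\|=r^{-1/2}$. Let $\Pi=I-A\Gamma$ be the orthogonal projection onto $\ker\Gamma$. Set
$$W=XA=U+ZA,\qquad V=X\Pi=Z\Pi,\qquad K=\frac{VV^\top}{2n\lambda_2}.$$
Then $X=W\Gamma+V$ and $XV^\top=VV^\top$. We compare the estimator with $(\beta^0,\tilde b)$, where
$$\boxed{\ \tilde b=A\delta^0+\frac{V^\top\varepsilon}{2n\lambda_2}.\ }$$
The first summand reproduces the confounding. The second makes the gradient of the ridge penalty cancel the noise along $V$. Precisely, for every $h\in\mathbb R^p$,
$$X(\beta^0+\tilde b)=\eta+K\varepsilon+ZA\delta^0,\qquad 2\lambda_2\tilde b^\top h=\langle\varepsilon,Vh\rangle+O(\lambda\|\Gamma h\|_2). \tag{5}$$
The $O$-term is $2\lambda_2(\delta^0)^\top(\Gamma\Gamma^\top)^{-1}\Gamma h$.

### Step 2. Concentration

The rows $W_i$ have sub-Gaussian projections and satisfy $\mathbb EW_iW_i^\top\succeq I$. By Cauchy–Schwarz and the tail bound for $\eta_i$,
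$$\mathbb E\big[W_iW_i^\top1\{|\eta_i|\le\tau\}\big]\succeq I/2$$
once $\tau$ exceeds a constant. Increasing $\tau$ only enlarges $\Omega$, so we assume that this holds.

Let $M=[X\ W]$, whose entries are sub-Gaussian, and let $D=\operatorname{diag}(f'(\eta_i))$. With probability $1-O(n^{-m})$,
$$\max_{i,j}|M_{ij}|\lesssim\sqrt{\log p},\qquad\max_j\|M_{\cdot j}\|_n\lesssim1,\qquad\|ZA\delta^0\|_n^2\lesssim1/r, \tag{6}$$
$$\|Wa\|_\tau\ge\|a\|_2/2\ \text{ for all }a\in\mathbb R^q,\qquad\|K\|\lesssim\zeta/\sqrt{\log p}, \tag{7}$$
$$\|K\varepsilon\|_\infty\lesssim\zeta,\qquad\|M^\top\varepsilon\|_\infty+\|M^\top DK\varepsilon\|_\infty\lesssim n\lambda. \tag{8}$$

Indeed, (6) follows from the two inequalities above and a union bound. The first part of (7) is Bernstein's inequality for $q^2$ matrix entries.

For the second part of (7), we have $\|Z\|\le2\max x^\top Zy$, where $x,y$ range over $\frac14$-nets of the unit spheres, of sizes at most $9^n$ and $9^p$ [V, Chapter 4]. The tail bound gives $\|Z\|^2\lesssim p$, and $\|K\|\le\|Z\|^2/(2n\lambda_2)$.

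For (8), condition on $(X,U)$. Every coordinate is then a fixed linear form in $\varepsilon$. Its coefficient vector has norm at most $\|K\|$ in the first bound, and $O(\sqrt n)$ in the second. Apply the tail bound and a union bound.

From now on we work on $\Omega$ and (6)–(8). The rest of the proof is deterministic.

### Step 3. Where to expand the loss

Let $\bar\eta=\eta+K\varepsilon$ if $f'$ is $\frac12$-Hölder, and let $\bar\eta=\eta$ otherwise. Put $e=Y-f(\bar\eta)$ and $v=X(\beta^0+\tilde b)-\bar\eta$. Then
$$\|\bar\eta-\eta\|_\infty\lesssim n^{-1/3},\qquad\|v\|_n\lesssim\nu,\qquad\|M^\top e\|_\infty\lesssim n\lambda. \tag{9}$$
The first two bounds are immediate from (4)–(8), and so is the third when $\bar\eta=\eta$. In the Hölder case, Taylor's formula gives
$$\|e-\varepsilon+DK\varepsilon\|_\infty\lesssim\|K\varepsilon\|_\infty^{3/2}\lesssim n^{-1/2}\le\lambda,$$
and the third bound follows from (6) and (8).

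Define
$$B(y)=\frac1n\sum_i\int_0^{y_i}\{f(\bar\eta_i+x)-f(\bar\eta_i)\}\,dx .$$
If $X(\beta+b)=\bar\eta+y$, the loss term in $Q$ equals $B(y)-\langle e,y\rangle$ plus a constant. Moreover,
$$\frac1{2L}\|f(\bar\eta+y)-f(\bar\eta)\|_n^2\le B(y)\le\frac L2\|y\|_n^2. \tag{10}$$
For the lower bound, multiply the integrand by $f'(\bar\eta_i+x)/L\in[0,1]$ and integrate. The upper bound holds because $f$ is $L$-Lipschitz.

### Step 4. The basic inequality

Let $(\hat\beta,\hat b)$ be any point with $Q(\hat\beta,\hat b)\le Q(\beta^0,\tilde b)$. For $t\in(0,1]$, put
$$(\Delta,h)=t(\hat\beta-\beta^0,\ \hat b-\tilde b),\qquad a=\Gamma h,\qquad u=X\Delta+Wa,\qquad z=Vh,$$
so that $X(\Delta+h)=u+z$. Choose the largest $t\in(0,1]$ for which $\|u\|_\infty\le1$, and let
$$R^2=\|u\|_\tau^2+\lambda_2\|h\|_2^2 .$$
By (4), (6) and (7),
$$\|a\|_2\le2\|u-X\Delta\|_\tau\lesssim R+\|\Delta\|_1,\qquad\|z\|_n^2\le2\|K\|\lambda_2\|h\|_2^2\lesssim n^{-1/3}R^2. \tag{11}$$

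Convexity gives $Q(\beta^0+\Delta,\tilde b+h)\le Q(\beta^0,\tilde b)$. Expanding both sides and using the triangle inequality on $S$, we obtain
$$B(v+u+z)+\lambda_2\|h\|_2^2+\lambda_1\big(\|\Delta\|_1-2\|\Delta_S\|_1\big)\le B(v)+\langle e,u+z\rangle-2\lambda_2\tilde b^\top h. \tag{12}$$

*The right side.* By (5), it equals
$$B(v)+\langle e,u\rangle+\langle e-\varepsilon,z\rangle+O(\lambda\|a\|_2).$$
By (9)–(11),
$$B(v)\lesssim\nu^2,\qquad|\langle e,u\rangle|\lesssim\lambda(\|\Delta\|_1+\|a\|_2),\qquad|\langle e-\varepsilon,z\rangle|\lesssim n^{-1/3}n^{-1/6}R\le\lambda R .$$
So the right side is at most $C_0(\nu^2+\lambda R+\lambda\|\Delta\|_1)$, where $C_0$ does not depend on $c_1$.

*The curvature.* Let $\mu=\min_{|x|\le\tau+2}f'(x)>0$. Since $\|\bar\eta-\eta\|_\infty\le1$ and $\|u\|_\infty\le1$, the Lipschitz property and (10) give
$$\mu\|u\|_\tau\le\|f(\bar\eta+u)-f(\bar\eta)\|_n\le\sqrt{2LB(v+u+z)}+L\|v+z\|_n .$$
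Square this, add $\lambda_2\|h\|_2^2$, and absorb $\|z\|_n^2$ using (11). For a constant $c>0$,
$$B(v+u+z)+\lambda_2\|h\|_2^2\ge cR^2-C\nu^2 .$$

*The $\ell_1$ term.* By (11), the right side of (1) is $O(R^2)$. So if $\Delta\in\mathcal C$, then $\|\Delta_S\|_1\le\sqrt s\|\Delta\|_2\lesssim\sqrt sR$. If $\Delta\notin\mathcal C$, then $\|\Delta_S\|_1\le\|\Delta\|_1/4$. In both cases,
$$\|\Delta\|_1-2\|\Delta_S\|_1\ge\tfrac12\|\Delta\|_1-C\sqrt sR .$$

Insert these three estimates in (12) and take $c_1\ge4C_0$. We get $R^2+\lambda\|\Delta\|_1\lesssim\nu^2+\sqrt s\lambda R$, and hence
$$R^2+\lambda\|\Delta\|_1\lesssim\nu^2+s\lambda^2=\bar s\lambda^2. \tag{13}$$

### Step 5. Conclusion

By (6), (11), (13) and (4),
$$\|u\|_\infty\lesssim\sqrt{\log p}\,(\|\Delta\|_1+\|a\|_2)\lesssim\bar s\lambda\sqrt{\log p}\to0 .$$
If $t<1$ we would have $\|u\|_\infty=1$, so $t=1$. Thus (13) holds on the whole sublevel set $\{Q\le Q(\beta^0,\tilde b)\}$. This set is therefore compact, so a minimiser exists. Every minimiser satisfies $\|\Delta\|_1\lesssim\bar s\lambda$.

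For the $\ell_2$ bound, let $\xi$ be zero off $S$, with independent symmetric entries $\pm2\|\Delta\|_1/s$ on $S$. Then $\|(\Delta+\xi)_S\|_1\ge\|\Delta\|_1$, so $\Delta+\xi\in\mathcal C$. Apply (1) to $(\Delta+\xi,h)$ and average over the signs. The cross terms vanish, leaving
$$\kappa\|\Delta\|_2^2\le\|X(\Delta+h)\|_\tau^2+c_pr\lambda\|h\|_2^2+\frac{4\|\Delta\|_1^2}{s^2}\sum_{j\in S}\|X_{\cdot j}\|_n^2\lesssim R^2+\frac{\|\Delta\|_1^2}{s}\lesssim\frac{\bar s^2\lambda^2}{s}.\qquad\blacksquare$$

### A by-product: the original rates when (3) fails

Suppose that $f'$ is positive and $\frac12$-Hölder, and that
$$\max_j\big|\mathbb E[M_{ij}f'(\eta_i)Z_i^\top A\delta^0]\big|\lesssim\lambda. \tag{14}$$
Then (2) holds on the whole range (A1), with no need for (3).

To see this, take $\bar\eta=X(\beta^0+\tilde b)$ in Step 3, so that $v=0$. With probability $1-O(n^{-m})$, the tail bound gives $\|ZA\delta^0\|_\infty\lesssim\sqrt{(\log n)/r}\lesssim n^{-1/3}$. Likewise, (14) and Bernstein's inequality give $\|M^\top DZA\delta^0\|_\infty\lesssim n\lambda$. The same Taylor expansion yields (9) with $\nu=0$, and the rest of the proof is unchanged.

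For example, (14) holds for the linear link whenever $\Sigma=\operatorname{Cov}Z_i$ has bounded absolute row sums. The expectations are then the entries of $\Sigma A\delta^0$ and $A^\top\Sigma A\delta^0$. Since $\|\Gamma_{\cdot j}\|_2^2\le\operatorname{Var}X_{ij}\lesssim1$, we have $\|A\delta^0\|_\infty\lesssim1/r$. So all these entries are $O(1/r)=O(\lambda)$.

## 4. Proof of Theorem 2

We first give a way to verify $\Omega$ in the examples.

**Lemma 3.** *Assume (A1), (A2) and $sp\lambda/r\to0$. Suppose that $G=\mathbb E[Z_iX_i^\top1\{|\eta_i|\le\tau\}]$ satisfies $\|G\|\lesssim1$ and $x^\top Gx\gtrsim\|x\|_2^2$ for all $x$. Then $\mathbb P(\Omega(\tau,\kappa,1))\to1$ for some constant $\kappa>0$.*

*Proof.* Let $\hat G$ be the sample version of $G$. By Bernstein's inequality, with probability tending to one, all entries of $\hat G-G$ and of $Z^\top Z/n-\operatorname{Cov}Z_i$ are $O(\lambda)$.

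For $\Delta\in\mathcal C$ we have $\|\Delta\|_1\le4\sqrt s\|\Delta\|_2$. Since $s\lambda\to0$, it follows that $\|Z\Delta\|_n\lesssim\|\Delta\|_2$ and
$$\|Z\Delta\|_n\|X(\Delta+h)\|_\tau\ge\Delta^\top\hat G(\Delta+h)\ge c\|\Delta\|_2^2-C(1+\lambda\sqrt{sp})\|\Delta\|_2\|h\|_2 .$$
Hence $\|\Delta\|_2^2\lesssim\|X(\Delta+h)\|_\tau^2+(1+sp\lambda^2)\|h\|_2^2$. Finally, $1+sp\lambda^2=o(r\lambda)$. ∎

### Case 1: the parameter is not identified below the scale $r^{-1/2}$

We describe one observation and omit the index $i$. Choose $g\ge1$ with $g^2+g^{-2}=r$. Let $w=(1,\dots,1)^\top/\sqrt{p-1}\in\mathbb R^{p-1}$. Take $U,\xi,\varepsilon\sim N(0,1)$ and $Z'\sim N(0,I_{p-1})$, all independent. Define $X=(T,X')$ and $\eta$ by
$$T=-U/g+(w^\top Z'+\xi),\qquad X'=gwU+Z',\qquad\eta=\theta T+X'^\top\beta'+U .$$
Here $\theta=g/(2g^2+1)$, and $\beta'$ is any vector with exactly $s-1$ nonzero entries and $\|\beta'\|_2\le g^{-2}$. Let $Y=\eta+\varepsilon$.

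This is the model with $\Gamma=(-1/g,\,gw^\top)$, $Z=(w^\top Z'+\xi,\,Z')$, $\beta^0=(\theta,\beta')$ and $\delta^0=1$. We have $\Gamma\Gamma^\top=r=o(p)$, and the eigenvalues of $\Sigma=\operatorname{Cov}Z$ lie in $[1/3,3]$. Also $\sigma_\eta^2:=\operatorname{Var}\eta\to1$. So (A2) holds.

Now
$$\operatorname{Cov}(T,X')=-w+w=0,\qquad\operatorname{Cov}(T,Y)=\theta(2+g^{-2})-1/g=0 .$$
Thus $T$ is a centred Gaussian independent of $(X',Y)$.

Form a second model by changing the signs of the first coordinates of $Z$, $\Gamma$ and $\beta^0$. This replaces $(T,X',Y)$ by $(-T,X',Y)$, which has **the same law**. The two models share $S$, $r$ and all constants. Their parameters $\beta^0$ are at distance $2\theta\ge2/(3\sqrt r)$.

So any estimator has, in one of the two models, $\ell_2$ error at least $1/(3\sqrt r)$ with probability at least $\frac12$. When $rs\log p=o(n)$, this error is of larger order than $\sqrt s\lambda$.

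It remains to check $\Omega$, which is the same event in both models. Gaussian regression on $\eta$ gives
$$G=\mathbb P(|\eta|\le\tau)\,\Sigma+\frac{\mathbb E[(\eta^2-\sigma_\eta^2)1\{|\eta|\le\tau\}]}{\sigma_\eta^4}\operatorname{Cov}(Z,\eta)\operatorname{Cov}(X,\eta)^\top .$$
Here $\|\operatorname{Cov}(Z,\eta)\|_2=\|\Sigma\beta^0\|_2\lesssim1/g$ and $\|\operatorname{Cov}(X,\eta)\|_2\le\sigma_\eta\|\operatorname{Cov}X\|^{1/2}\lesssim g$. Hence $\|G-\Sigma\|\le1/6$ for a large enough constant $\tau$. Also
$$\frac{sp\lambda}r=(rs\lambda^2)\frac p{r^2\lambda}\lesssim(rs\lambda^2)\frac{n^{5/6}}p\to0 .$$
Lemma 3 therefore applies.

### The design for Cases 2 and 3

Let $p=n^3$, $q=s=1$ and $r=p\lambda^{1/3}$. Let all $U_i$ and $Z_{ij}$ be independent uniform signs. Set
$$\Gamma=\sqrt{r/(p-1)}\,(0,1,\dots,1),\qquad\delta^0=0,\qquad\beta^0=(\theta,0,\dots,0),\quad0<|\theta|\le1 .$$
Then (A1) and (3) hold, and so does (A2) for the errors chosen below. For $\tau=1$ we have $G=I$, so Lemma 3 applies.

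### Case 2: a vanishing derivative

Take $f(t)=t^3/(1+t^2)$, independent $N(0,1)$ errors, and $\theta=\pm n^{-1/4}$. The Kullback–Leibler divergence between the two laws of the sample is
$$2nf(n^{-1/4})^2\le2n^{-1/2}.$$
By Pinsker's inequality, their total variation distance tends to zero. So any estimator has, in one of the two models, error at least $n^{-1/4}\gg\lambda$ with probability at least $\frac12-o(1)$.

### Case 3: a rough derivative

Let $f(0)=F(0)=0$ and
$$f'(t)=1+\tfrac12\operatorname{sgn}(t)\min(|t|^\alpha,1).$$
Take $\theta=1/n$ and $\varepsilon_i=\xi_i1\{Z_{i1}=1\}$, where the $\xi_i$ are further independent signs. Fix any $c_1,c_2>0$ and put
$$k=\frac p{2n\lambda_2}\asymp n^{-1/3}(\log n)^{-2/3},\qquad d=\varepsilon-f(k\varepsilon).$$
Since $\alpha<\frac12$, we have $k^2\ll\lambda\ll k^{1+\alpha}$.

Direct calculation gives $\mathbb E\|ZZ^\top/p-I\|_F^2\le1/n$ and $\mathbb E\|Z\Gamma^\top\|_n^2=r$. It also gives $\mathbb EU_id_i=0$ and $\mathbb EX_{i1}d_i=-k^{1+\alpha}/(4+4\alpha)$. By Markov's and Chebyshev's inequalities, with probability tending to one,
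$$\|ZZ^\top/p-I\|\le\lambda,\qquad\|Z\Gamma^\top\|_n\le r\lambda^2,\qquad|\langle U,d\rangle|\le\lambda,\qquad|\langle X_{\cdot1},d\rangle|\gtrsim k^{1+\alpha}. \tag{15}$$

Suppose that (15) holds and that $\|\hat\beta-\beta^0\|_1\lesssim\lambda$. We derive a contradiction for large $n$. Vector $O(\cdot)$ terms below refer to $\|\cdot\|_n$.

Put $\hat\eta=X(\hat\beta+\hat b)$, $\hat e=Y-f(\hat\eta)$ and $a=\Gamma\hat b$. Since $F(t)\ge t^2/4$ and $Q(\hat\beta,\hat b)\le Q(0,0)=0$, both $\hat\eta$ and $\hat e$ are $O(1)$. The optimality conditions give
$$|\langle X_{\cdot1},\hat e\rangle|\le\lambda_1,\qquad2\lambda_2\hat b=Z^\top\hat e/n+\Gamma^\top\langle U,\hat e\rangle. \tag{16}$$
Multiply the equality by $Z$, and separately by $\Gamma$. By (15),
$$Z\hat b=k\hat e+O(\lambda),\qquad|\langle U,\hat e\rangle|\lesssim\lambda|a|+\lambda^2 .$$

The entries of $X$ are bounded, so $X\hat\beta=O(\lambda)$. Therefore $\hat\eta=aU+k\hat e+O(\lambda)$. Since $Y=\varepsilon+O(1/n)$, this gives $\hat e=\varepsilon+O(|a|+k)$. Substituting back yields $\hat\eta=aU+k\varepsilon+O(\lambda+k|a|)$, and so
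$$\hat e=d-\{f(k\varepsilon+aU)-f(k\varepsilon)\}+O(\lambda+k|a|).$$

Take the inner product with $U$. The term in braces contributes at least $|a|/2$ in absolute value, because $f'\ge\frac12$ and $U_i^2=1$. Hence $|a|\lesssim\lambda+k|a|$, which forces $|a|\lesssim\lambda$.

It follows that $\hat e=d+O(\lambda)$. By (15), $|\langle X_{\cdot1},\hat e\rangle|\gtrsim k^{1+\alpha}\gg\lambda$, which contradicts (16). ∎

## Credit for ideas

The basic inequality and the cone argument are standard in Lasso theory [BRT]. Localising by a convex combination follows van de Geer [vdG]. Representing confounding by a small dense coefficient is the idea of [CBM], where an approximation term of the form $\nu^2/\lambda$ also appears. Inequality (10) is the standard one for smooth convex functions. The sign averaging in Step 5 is in the spirit of Maurey's empirical method, and Cases 1 and 2 use Le Cam's two-point method.

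The event $\Omega$, and the use of a noise-dependent comparison point, come from [WS]. There the point is the exact minimiser of $Q(\beta^0,\cdot)$. Replacing it by the explicit $\tilde b$ is what removes the resolvent analysis.
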